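\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\U}{\dot{\mathbf U}}
\newcommand{\ff}{\mathbf f}
\newcommand{\X}{\mathbf X}
\newcommand{\G}{\mathbf G}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\eu}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Groupoidified Quantum Group:\\ A Combinatorial Regular Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
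\maketitle

\begin{abstract}
We construct a model of the whole quantum group $U_q(\mathfrak g)$ by spans of groupoids, for every symmetrizable Kac--Moody algebra $\mathfrak g$ and every prime power $q$. The Chevalley generators are mutually converse spans, their commutation relation is an equivalence of spans, and linearization yields the regular representation. We then determine which integrable highest weight modules occur in its Hilbert space completion, and when they exhaust it.
\end{abstract}

\section{Introduction}

\subsection{Overview}

This paper shows that a whole quantum group can be obtained by counting the ways to add and remove the constituents of a combinatorial object. The pattern is the harmonic oscillator, whose ladder operators come from adding an element to a finite set and removing one~\cite{BD}. Morton and Vicary~\cite{MV} used this to model Khovanov's Heisenberg category~\cite{Kh}, and gave a similar model of $U(\mathrm{sl}_n)$ on coloured sets. They proposed two extensions: to Kac--Moody algebras, and to quantum groups by means of linear algebra over $\Fq$. We make both at once.

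Our configurations are pairs $(M,N)$ of representations of a valued quiver, thought of as particles and antiparticles. For each weight $\lambda$ they form a groupoid $\X_\lambda$. The span $F_i$ creates a particle of colour $i$ or annihilates an antiparticle of that colour, and $E_i$ is its converse. We prove an equivalence of spans
\begin{equation}\label{eq:main}
E_i\circ F_j\;\oplus\;\delta_{ij}L_i\;\simeq\;F_j\circ E_i\;\oplus\;\delta_{ij}K_i ,
\end{equation}
where $K_i$ and $L_i$ consist of the histories in which a particle, or an antiparticle, is created and immediately destroyed. They take the place of the number operators in~\cite{MV}. After linearization and an explicit rescaling, the empty configuration generates the regular representation of Lusztig's modified quantum group (Theorem~\ref{thm:main}). In finite type the configurations form an orthogonal basis of this algebra, with non-negative structure constants (Theorem~\ref{thm:product}).

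A groupoid also has a Hilbert space, and one wants to know which irreducible representations it contains. We show that the integrable module $V(\mu)$ occurs in the completed regular representation exactly when
\begin{equation}\label{eq:Z}
Z(\mu)=\prod_{\alpha>0}\bigl(1-q^{-(\mu+\rho,\alpha)}\bigr)^{-\operatorname{mult}\alpha}
\end{equation}
is finite, and that its formal degree is then $q^{-(\mu,\mu)/2}/Z(\mu)$ (Theorem~\ref{thm:discrete}). The condition always holds in finite and affine type, and in any type once $q$ exceeds the number of simple roots. These modules give a complete Peter--Weyl decomposition precisely in finite type and at positive affine level (Theorem~\ref{thm:PW}).

\subsection{The modified quantum group}\label{sec:U}

Fix a symmetrizable generalized Cartan matrix with finite index set $I$ and Weyl group $W$. Let $P$ be a weight lattice containing linearly independent simple roots $\alpha_i$, with an invariant symmetric form such that $d_i=(\alpha_i,\alpha_i)/2$ is a positive integer. Fix $\rho\in P$ with $(\rho,\alpha_i)=d_i$. We write $Q$ for the root lattice, $Q^+$ for its positive cone, and $\mu^2$ for $(\mu,\mu)$. For a prime power $q$ put
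\[
v=q^{-1/2},\qquad c_i=\frac1{v^{-d_i}-v^{d_i}} .
\]
All algebras are real.

Let $\ff'$ be the free algebra on generators $\theta_i$ of degree $|\theta_i|=\alpha_i$, and let $\sigma$ be the reversal of words. Give $\ff'\otimes\ff'$ the product $(x\otimes x')(y\otimes y')=v^{-(|x'|,|y|)}xy\otimes x'y'$. There is a coassociative homomorphism $r(x)=\sum x_{(1)}\otimes x_{(2)}$ with $r(\theta_i)=\theta_i\otimes1+1\otimes\theta_i$. Let $\theta_i\otimes\partial_ix$ be the part of $r(x)$ whose first factor has degree $\alpha_i$. Explicitly,
\begin{equation}\label{eq:partial}
\partial_i(\theta_{j_1}\cdots\theta_{j_k})=\sum_{s:\,j_s=i}v^{-(\alpha_i,\,\alpha_{j_1}+\dots+\alpha_{j_{s-1}})}\,\theta_{j_1}\cdots\theta_{j_{s-1}}\theta_{j_{s+1}}\cdots\theta_{j_k}.
\end{equation}
We use the following facts from~\cite[\S1.2]{Lu}. There is a symmetric form on $\ff'$, for which different degrees are orthogonal, with
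\[
\{1,1\}=1,\qquad \{\theta_ix,y\}=c_i\{x,\partial_iy\},\qquad \{xx',y\}=\sum\{x,y_{(1)}\}\{x',y_{(2)}\}.
\]
Its radical $J$ is a $\sigma$-stable ideal with $r(J)\subset J\otimes\ff'+\ff'\otimes J$, and it contains the quantum Serre polynomials. Also $r(\sigma x)=\sum\sigma x_{(2)}\otimes\sigma x_{(1)}$. Put $\ff=\ff'/J$. Given operators $a=(a_i)$, we write $x(a)$ for the result of substituting $a_i$ for $\theta_i$ in $x$.

The \emph{modified quantum group} $\U$ is generated by orthogonal idempotents $1_\mu$ for $\mu\in P$, and by elements $e_i1_\mu=1_{\mu+\alpha_i}e_i$ and $f_i1_\mu=1_{\mu-\alpha_i}f_i$. The relations are $x(e)=x(f)=0$ for $x\in J$, and
\begin{equation}\label{eq:ef}
(e_if_j-f_je_i)1_\mu=\delta_{ij}\,c_i\bigl(v^{-(\mu,\alpha_i)}-v^{(\mu,\alpha_i)}\bigr)1_\mu .
\end{equation}
The anti-involution $*$ fixes each $1_\mu$ and exchanges $e_i$ with $f_i$.

Since $v$ is not a root of unity, the theorems of Tanisaki~\cite{Ta} apply. They say that $\ff$ is the specialization of the usual half of the quantum group, so that
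\begin{equation}\label{eq:chf}
\sum_{\nu\in Q^+}\dim\ff_\nu\,e^{-\nu}=\prod_{\alpha>0}(1-e^{-\alpha})^{-\operatorname{mult}\alpha},
\end{equation}
and that for dominant $\mu$ the irreducible integrable module $V(\mu)$ has the Weyl--Kac character. This module has a highest weight vector $u_\mu$ and a unique contravariant form with $\ip{u_\mu}{u_\mu}=1$. Contravariant means that $\ip{zu}{u'}=\ip{u}{z^*u'}$. The form is symmetric and nondegenerate.

\subsection{Groupoidification}

Ringel's Hall algebra~\cite{Ri} leads to a groupoidification of $\ff$, carried out by Baez, Hoffnung and Walker~\cite{BHW,Wal}. They restrict to half of the quantum group because that half has a basis with non-negative structure constants.

Several constructions of the whole algebra are close to ours. Bridgeland~\cite{Br} obtains it as a quotient of a localized Hall algebra of periodic complexes. Its canonical basis is positive in type ADE~\cite{We}, but is not orthogonal, whereas a basis coming from a groupoid always is. Writing each generator as a creation operator plus an annihilation operator is the idea of Kashaev's embedding of a Drinfeld double in two Heisenberg doubles~\cite{Kas}, which was applied to Hall algebras in~\cite{Kap,XZ}. Each of the two factors is essentially Kashiwara's boson algebra~\cite{Ksw}. Finally, Wang~\cite{Wa} identified $\U1_\lambda$ with $\ff\otimes\ff$ and deduced an orthogonal PBW basis in finite type. Our Lemma~\ref{lem:fock} recovers his formulas. To our knowledge the groupoid and the equivalence~\eqref{eq:main}, the positivity of the product in Wang's basis, and the spectral results for Kac--Moody algebras are new.

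The scope of the model is as follows. The commutation relation holds for the spans themselves, while the Serre relations are proved after linearization. We do not construct an action of the graded 2-morphisms of Khovanov and Lauda~\cite{KL}, although their diagrams appear in Section~\ref{sec:wick} as the Feynman diagrams of the model.

\section{Groupoidification of the quantum group}

\subsection{Spans of groupoids}

Our groupoids have finite automorphism groups. A span $\X\xleftarrow{t}\mathbf S\xrightarrow{s}\X$ is a groupoid of \emph{histories}, each with a source and a target. We call it \emph{finite} if only finitely many isomorphism classes of histories have a given source, or a given target, up to isomorphism. Spans are added by disjoint union and composed by weak pullback. The \emph{converse} $S^\dagger$ is obtained by exchanging the legs.

Let $D(\X)$ be the space of finitely supported real functions on the isomorphism classes of $\X$. Its inner product, and the operator attached to a finite span, are given by
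\begin{equation}\label{eq:degroup}
\ip{\psi}{\phi}=\sum_{[x]}\frac{\psi(x)\phi(x)}{|\Aut\,x|},\qquad
\ip{\psi}{S\phi}=\sum_{[h]}\frac{\psi(th)\,\phi(sh)}{|\Aut\,h|}.
\end{equation}
Equivalent spans give equal operators. Sums, composites and converses become sums, composites and adjoints~\cite{BHW}. (The functions used there are ours divided by $|\Aut\,x|$.) We do not need $\X$ to have finite groupoid cardinality.

\subsection{Combinatorics}

Order the set $I$, and let $k_i$ be the field with $q^{d_i}$ elements. For $i<j$ let $T_{ji}$ be the extension of $\Fq$ of degree $-(\alpha_i,\alpha_j)$, or zero if this number vanishes. It is a $(k_j,k_i)$-bimodule. A \emph{representation} $M$ consists of finite-dimensional $k_i$-spaces $M_i$ and $k_j$-linear maps $T_{ji}\otimes_{k_i}M_i\to M_j$. Its dimension vector is $m=\sum_i\dim_{k_i}(M_i)\,\alpha_i$. Representations form an abelian category, with a simple object $S_i$ of dimension vector $\alpha_i$ for each colour $i$.

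Define bilinear forms on $Q$ by $\xi(\alpha_i,\alpha_j)=d_i\delta_{ij}$, and by $\gamma(\alpha_i,\alpha_j)=-(\alpha_i,\alpha_j)$ for $i<j$ and $0$ otherwise. Put $\eu mn=\xi(m,n)-\gamma(m,n)$, so that $\eu mn+\eu nm=(m,n)$. We need two standard facts~\cite{DR}. First,
\begin{equation}\label{eq:euler}
|\Hom(M,N)|\,/\,|\Ext^1(M,N)|=q^{\eu mn}.
\end{equation}
Second, in finite type the dimension vector gives a bijection from isomorphism classes of indecomposables to positive roots.

A \emph{configuration} is a pair of representations $x=(M,N)$, and its \emph{bidegree} is $(m,n)$. An \emph{arrow} $x\to x'$ is a monomorphism $M\to M'$ together with an epimorphism $N'\to N$. Two kinds of arrow change a configuration as little as possible.
\begin{itemize}
\item In an \textbf{$A$-step of colour $i$}, the cokernel of $M\to M'$ is isomorphic to $S_i$, and $N'\to N$ is invertible.
\item In a \textbf{$B$-step of colour $i$}, the kernel of $N'\to N$ is isomorphic to $S_i$, and $M\to M'$ is invertible.
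\end{itemize}

So far particles and antiparticles are independent. We couple them by giving each configuration extra symmetries. Fix $\lambda\in P$, and choose $k_i$-spaces $Y_i^\pm$ whose dimensions $w_i^\pm$ over $\Fq$ satisfy $w_i^+-w_i^-=(\lambda,\alpha_i)$. Define finite abelian groups
\begin{align*}
\Xi(x)&=\bigoplus_i\Hom_{k_i}(N_i\oplus Y_i^+,M_i)\oplus\Hom_{k_i}(N_i,Y_i^-),\\
\Gamma(x)&=\bigoplus_{i<j}\Hom_{k_j}(T_{ji}\otimes_{k_i}M_i,N_j).
\end{align*}
An arrow $x\to x'$ induces an injection $\Xi(x)\to\Xi(x')$ and a surjection $\Gamma(x')\to\Gamma(x)$.

For a functor $T$ from a groupoid $\G$ to abelian groups, let $T\rtimes\G$ be the groupoid with the same objects, in which a morphism $x\to y$ is a pair $(t,g)$ with $g:x\to y$ and $t\in T(y)$. Composition is $(t',g')(t,g)=(t'+g't,\,g'g)$. A contravariant functor on a groupoid is made covariant by taking inverses.

\begin{definition}
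The groupoid $\X_\lambda$ is $(\Xi\oplus\Gamma)\rtimes\mathbf C$, where $\mathbf C$ is the groupoid of configurations and invertible arrows. The \emph{weight} of a configuration is $\lambda-m+n$.

The span $A_i^\dagger$ from $\X_\lambda$ to itself has as its groupoid of histories
\[
\bigl(\Xi(x)\oplus\Gamma(x')\bigr)\rtimes\{\text{$A$-steps $x\to x'$ of colour $i$, and their isomorphisms}\}.
\]
The source of a history is $x$ and its target is $x'$. On symmetries, the two legs use the maps $\Gamma(x')\to\Gamma(x)$ and $\Xi(x)\to\Xi(x')$ respectively. The span $B_i^\dagger$ is defined in the same way from $B$-steps. Their converses are $A_i$ and $B_i$, and we put
\[
F_i=A_i^\dagger\oplus B_i,\qquad E_i=A_i\oplus B_i^\dagger=F_i^\dagger .
\]
\end{definition}

These spans are finite, since there are finitely many isomorphism classes of configurations and steps in each bidegree.

\begin{example}
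For $\mathrm{sl}_2$, with $Y^\pm=0$, the groupoid $\X_0$ is equivalent to that of short exact sequences $0\to M\to V\to N\to0$ of finite $\Fq$-vector spaces. The span $A^\dagger$ pushes a sequence out along an inclusion $M\to M'$ of codimension one. The span $B^\dagger$ pulls it back along a surjection $N'\to N$ whose kernel is a line.
\end{example}

\subsection{Composing spans}

Consider functors $T_1\rtimes\G_1\to T\rtimes\G\leftarrow T_2\rtimes\G_2$, induced by functors $\G_k\to\G$ and natural homomorphisms $T_k\to T$. Let $\mathbf H$ be a union of components of the weak pullback of $\G_1\to\G\leftarrow\G_2$. Over $\mathbf H$, the difference of the two homomorphisms is a natural map $\delta:T_1\oplus T_2\to T$.

\begin{lemma}\label{lem:compose}
If $\delta$ is surjective, then the part of the weak pullback of the semidirect products which lies over $\mathbf H$ is equivalent to $(\ker\delta)\rtimes\mathbf H$, compatibly with the two projections.
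\end{lemma}
\begin{proof}
An object of this part is a pair $(h,t)$ with $h\in\mathbf H$ and $t\in T(h)$. A morphism $(h,t)\to(h',t')$ is a morphism $g:h\to h'$ together with a pair $(t_1,t_2)$ such that $t'-gt=\delta(t_1,t_2)$. By surjectivity, every object is isomorphic to one with $t=0$. The full subgroupoid on these objects is $(\ker\delta)\rtimes\mathbf H$.
\end{proof}

\subsection{The categorified commutation relation}

Suppose we create a particle and then annihilate one. Either the second step undoes the first, or the two steps could have been made in the other order. For finite sets this is the argument of~\cite{BD,MV}. It works for representations because intersection and amalgamation are inverse operations.

Precisely, a history of $A_i\circ A_j^\dagger$ lies over a pair of $A$-steps $x\to w\leftarrow y$. Let $K_i$ be the part of $A_i\circ A_i^\dagger$ in which $M_x$ and $M_y$ have the same image in $M_w$. Likewise let $L_i$ be the part of $B_i\circ B_i^\dagger$ in which $N_w\to N_x$ and $N_w\to N_y$ have the same kernel.

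\begin{lemma}\label{lem:mackey}
There are equivalences of spans
\begin{align*}
A_i\circ A_j^\dagger&\simeq A_j^\dagger\circ A_i\oplus\delta_{ij}K_i,&
A_i\circ B_j&\simeq B_j\circ A_i,\\
B_i\circ B_j^\dagger&\simeq B_j^\dagger\circ B_i\oplus\delta_{ij}L_i,&
A_i^\dagger\circ B_j^\dagger&\simeq B_j^\dagger\circ A_i^\dagger .
\end{align*}
\end{lemma}
\begin{proof}
Take $A$-steps $x\to w\leftarrow y$ of colours $j$ and $i$. If the images of $M_x$ and $M_y$ agree, then $i=j$ and we are in $K_i$. Otherwise they are distinct maximal subobjects of $M_w$, and their intersection $M_z$ fits in an exact sequence
\[
0\to M_z\to M_x\oplus M_y\to M_w\to0 .
\]
Keeping $N$ fixed, we obtain $A$-steps $x\leftarrow z\to y$ of colours $i$ and $j$. Conversely, any such pair of steps has a pushout $w$, in which the two images are distinct. These operations are inverse equivalences. So both kinds of diagram are equivalent to a single groupoid $\mathbf H$ of squares $(z,x,y,w)$.

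The sequence above splits at each vertex. It therefore gives exact sequences
\begin{equation}\label{eq:exact}
0\to\Xi(z)\to\Xi(x)\oplus\Xi(y)\to\Xi(w)\to0,\qquad
0\to\Gamma(w)\to\Gamma(x)\oplus\Gamma(y)\to\Gamma(z)\to0 .
\end{equation}
For $A_i\circ A_j^\dagger$ and $A_j^\dagger\circ A_i$, the maps $\delta$ of Lemma~\ref{lem:compose} are respectively
\begin{align*}
\bigl(\Xi(x)\oplus\Gamma(w)\bigr)\oplus\bigl(\Xi(y)\oplus\Gamma(w)\bigr)&\to\Xi(w)\oplus\Gamma(w),\\
\bigl(\Xi(z)\oplus\Gamma(x)\bigr)\oplus\bigl(\Xi(z)\oplus\Gamma(y)\bigr)&\to\Xi(z)\oplus\Gamma(z).
\end{align*}
By~\eqref{eq:exact}, both are surjective with kernel $\Xi(z)\oplus\Gamma(w)$. In both cases this kernel maps to the symmetries of $x$ and of $y$ along the sides of the square. So over $\mathbf H$ both composites are equivalent to the same span, with apex $(\Xi(z)\oplus\Gamma(w))\rtimes\mathbf H$.

For $B$-steps, let $N_z$ be the quotient of $N_w$ by the sum of the two kernels. If the kernels are distinct, then $0\to N_w\to N_x\oplus N_y\to N_z\to0$ is exact, and $N_w$ is recovered as a pullback. This again gives~\eqref{eq:exact}, and the rest of the argument is unchanged.

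An arrow $z\to x$ with cokernel $S_i$ and kernel $S_j$ factors into an $A$-step and a $B$-step in either order, uniquely up to unique isomorphism. For a factorization $z\to y\to x$, the map
\[
\bigl(\Xi(z)\oplus\Gamma(y)\bigr)\oplus\bigl(\Xi(y)\oplus\Gamma(x)\bigr)\to\Xi(y)\oplus\Gamma(y)
\]
is surjective with kernel $\Xi(z)\oplus\Gamma(x)$, which does not involve $y$. Hence $A_i\circ B_j\simeq B_j\circ A_i$. The last equivalence is the converse of this one.
\end{proof}

\begin{proposition}\label{prop:comm}
There is an equivalence $E_i\circ F_j\oplus\delta_{ij}L_i\simeq F_j\circ E_i\oplus\delta_{ij}K_i$.
\end{proposition}
\begin{proof}
Expand the two composites:
\begin{align*}
E_i\circ F_j&\simeq A_iA_j^\dagger\oplus A_iB_j\oplus B_i^\dagger A_j^\dagger\oplus B_i^\dagger B_j,\\
F_j\circ E_i&\simeq A_j^\dagger A_i\oplus B_jA_i\oplus A_j^\dagger B_i^\dagger\oplus B_jB_i^\dagger .
\end{align*}
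Lemma~\ref{lem:mackey} compares the summands in order.
\end{proof}

A span and its converse are two-sided adjoints~\cite{MV}. So the 2-linearization of~\cite{Mo}, applied to finitely many bidegrees at a time, turns $E_i$ and $F_i$ into biadjoint functors on the finite-dimensional representations of $\X_\lambda$, and turns~\eqref{eq:main} into a natural isomorphism.

\subsection{Linearized ladder operators}

As with Hall algebras, the usual symmetric form of the relations needs a rescaling. Put
\[
\omega(m,n)=\eu mn-\eu nm,\qquad t_i(\mu)=\omega(\alpha_i,\mu-\lambda)+w_i^++w_i^--d_i .
\]
Let $a_i,a_i^\dagger,b_i,b_i^\dagger$ be the operators of $A_i,A_i^\dagger,B_i,B_i^\dagger$, multiplied by $q^{-t_i(\mu)/4}$ on functions of weight $\mu$. Since $t_i(\mu+\alpha_i)=t_i(\mu)$, the dagger still denotes the adjoint. The operators $a_i$ and $b_i^\dagger$ raise the weight by $\alpha_i$, and the other two lower it.

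\begin{lemma}\label{lem:ladder}
On functions of weight $\mu$ we have
\begin{align}
[a_i,a_j^\dagger]&=\delta_{ij}\,c_i\,v^{-(\mu,\alpha_i)},& [b_i,b_j^\dagger]&=\delta_{ij}\,c_i\,v^{(\mu,\alpha_i)},\label{eq:R1}\\
[a_i,b_j]&=0,& [a_i^\dagger,b_j^\dagger]&=0,\label{eq:R2}\\
a_ib_j^\dagger&=v^{-(\alpha_i,\alpha_j)}b_j^\dagger a_i,& b_ja_i^\dagger&=v^{-(\alpha_i,\alpha_j)}a_i^\dagger b_j .\label{eq:R3}
\end{align}
\end{lemma}
\begin{proof}
Call an operator \emph{plain} if it comes from the corresponding span on $\mathbf C$, with $\Xi$ and $\Gamma$ omitted. The plain $A$-operators act on $M$ and the plain $B$-operators act on $N$, so the two families commute. By~\eqref{eq:degroup}, in bidegree $(m,n)$ the operators of $A_i^\dagger$, $A_i$, $B_i^\dagger$, $B_i$ are the plain ones multiplied respectively by
\begin{equation}\label{eq:factors}
q^{\xi(\alpha_i,n)+w_i^+},\qquad q^{-\gamma(\alpha_i,n)},\qquad q^{\xi(m,\alpha_i)+w_i^-},\qquad q^{-\gamma(m,\alpha_i)} .
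\end{equation}
It follows that $A_iB_j^\dagger=q^{\eu{\alpha_i}{\alpha_j}}B_j^\dagger A_i$ as operators.

By the first paragraph of the proof of Lemma~\ref{lem:mackey}, the plain commutator of $A_i$ with $A_i^\dagger$ multiplies by the groupoid cardinality of the $A$-steps of colour $i$ out of a fixed configuration. Extensions of $S_i$ by $M$ are classified by $\Ext^1(S_i,M)$ and have automorphism group $\Hom(S_i,M)$. Forgetting the identification of the cokernel with $S_i$ divides the cardinality by $q^{d_i}-1$. By~\eqref{eq:euler} the result is $q^{-\eu{\alpha_i}m}/(q^{d_i}-1)$. For $B$-steps it is $q^{-\eu n{\alpha_i}}/(q^{d_i}-1)$. Including the factors~\eqref{eq:factors}, we find that $K_i$ and $L_i$ act by the scalars
\[
\frac{q^{\eu{\alpha_i}{n-m}+w_i^+}}{q^{d_i}-1}\qquad\text{and}\qquad\frac{q^{\eu{m-n}{\alpha_i}+w_i^-}}{q^{d_i}-1}.
\]
The two exponents have sum $t_i(\mu)+d_i$ and difference $(\mu,\alpha_i)$. Multiplying by $q^{-t_i(\mu)/2}$ gives the scalars in~\eqref{eq:R1}.

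It remains to see how rescaling affects the order of two operators. A raising operator of colour $i$ and a lowering operator of colour $j$ pick up the total $t_i(\mu)+t_j(\mu)-\omega(\alpha_i,\alpha_j)$ in either order. So Lemma~\ref{lem:mackey} gives \eqref{eq:R1} and~\eqref{eq:R2}. For two raising operators the totals are $t_i(\mu)+t_j(\mu)\pm\omega(\alpha_i,\alpha_j)$. This changes $q^{\eu{\alpha_i}{\alpha_j}}$ to $q^{\eu{\alpha_i}{\alpha_j}-\omega(\alpha_i,\alpha_j)/2}=v^{-(\alpha_i,\alpha_j)}$, which proves the first relation in~\eqref{eq:R3}. The second is its adjoint.
\end{proof}

Let $x,y\in\ff'$ have degrees $m,n$. Repeated use of~\eqref{eq:R1}, compared with~\eqref{eq:partial}, shows that on functions of weight $\kappa$
\begin{equation}\label{eq:deriv}
\begin{aligned}
{}[a_i,x(a^\dagger)]&=c_i\,v^{-(\kappa-m+\alpha_i,\alpha_i)}(\partial_ix)(a^\dagger),\\
[b_i,y(b^\dagger)]&=c_i\,v^{(\kappa+n-\alpha_i,\alpha_i)}(\partial_iy)(b^\dagger).
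\end{aligned}
\end{equation}
A \emph{vacuum} is a unit vector supported in one bidegree and killed by every $a_i$ and $b_i$. The indicator function $\Omega_\lambda$ of the empty configuration is an example.

\begin{lemma}\label{lem:fock}
Let $u$ be a vacuum of weight $\kappa$. Write $|x,y\rangle=x(a^\dagger)y(b^\dagger)u$, a vector of weight $\mu=\kappa-m+n$. Then
\begin{align*}
a_i^\dagger|x,y\rangle&=|\theta_ix,y\rangle,& a_i|x,y\rangle&=c_i\,v^{-(\mu+\alpha_i,\alpha_i)}|\partial_ix,y\rangle,\\
b_i^\dagger|x,y\rangle&=|x,\theta_iy\rangle,& b_i|x,y\rangle&=c_i\,v^{(\mu-\alpha_i,\alpha_i)}|x,\partial_iy\rangle .
\end{align*}
The inner product of $|x,y\rangle$ with $|x',y'\rangle$ is
\begin{equation}\label{eq:norm}
v^{(\mu^2-\kappa^2)/2-(\rho,m+n)}\,\{x,x'\}\{y,y'\}.
\end{equation}
\end{lemma}
\begin{proof}
The four formulas follow from \eqref{eq:R2}, \eqref{eq:R3} and~\eqref{eq:deriv}. The exponent in~\eqref{eq:norm} exceeds its value at $(m-\alpha_i,n)$ by $-(\mu+\alpha_i,\alpha_i)$, and its value at $(m,n-\alpha_i)$ by $(\mu-\alpha_i,\alpha_i)$. So~\eqref{eq:norm} follows by induction, moving one creation operator at a time across the inner product.
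\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
For every symmetrizable Cartan matrix, prime power $q$ and weight $\lambda$, the mutually converse spans $E_i$ and $F_i$ on $\X_\lambda$ satisfy~\eqref{eq:main}. Their rescaled linearizations
\[
e_i=a_i+b_i^\dagger,\qquad f_i=a_i^\dagger+b_i
\]
make $D(\X_\lambda)$ a $\U$-module, on which $z^*$ acts as the adjoint of $z$. This module is an orthogonal direct sum of regular modules $\U1_\kappa$. The map $z\mapsto z\Omega_\lambda$ is an isomorphism from $\U1_\lambda$ onto one summand $H_\lambda$, and in finite type $H_\lambda=D(\X_\lambda)$.
\end{theorem}
\begin{proof}
The equivalence is Proposition~\ref{prop:comm}, and relation~\eqref{eq:ef} follows from \eqref{eq:R1} and~\eqref{eq:R2}.

For a vacuum $u$, let $H(u)$ be the span of the vectors $|x,y\rangle$. It is stable under all the ladder operators. In each bidegree, the orthogonal complement of the images of the creation operators is spanned by vacua. Choose an orthonormal basis of vacua. By induction on bidegree, the corresponding spaces $H(u)$ span $D(\X_\lambda)$. For distinct basis vectors $u$ and $u'$, the vector $u$ is orthogonal to $H(u')$, so $H(u)\perp H(u')$ by adjointness. By~\eqref{eq:norm} and positivity of the inner product, the form on $\ff$ is positive definite and $H(u)\cong\ff\otimes\ff$.

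In particular $x(a^\dagger)=x(b^\dagger)=0$ for $x\in J$. Taking adjoints and using $\sigma J=J$, we get $x(a)=x(b)=0$ as well. Relation~\eqref{eq:R3} is the commutation rule in $\ff'\otimes\ff'$, so for all $x$ and $y$
\begin{equation}\label{eq:coprod}
x(f)=\sum x_{(1)}(a^\dagger)\,x_{(2)}(b),\qquad y(e)=\sum y_{(1)}(b^\dagger)\,y_{(2)}(a).
\end{equation}
These vanish on $J$, and so $\U$ acts.

If $u$ has weight $\kappa$, then~\eqref{eq:coprod} shows that $x(f)y(e)u$ equals $|x,y\rangle$ plus terms of lower bidegree. As $x$ and $y$ run over a homogeneous basis of $\ff$, these vectors therefore form a basis of $H(u)$, while the elements $x(f)y(e)1_\kappa$ span $\U1_\kappa$. Hence $z\mapsto zu$ is an isomorphism $\U1_\kappa\to H(u)$. We put $H_\lambda=H(\Omega_\lambda)$.

In finite type, the Krull--Schmidt theorem and~\eqref{eq:chf} show that there are exactly $\dim\ff_m$ isomorphism classes of representations with dimension vector $m$. So $H_\lambda$ and $D(\X_\lambda)$ have the same dimension in each bidegree.
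\end{proof}

Comparing~\eqref{eq:norm} with~\cite{Wa} shows that the inner product on $1_\mu\U1_\lambda$ is Lusztig's form~\cite[26.1.2]{Lu} at the parameter $\sqrt q$, multiplied by $v^{(\mu^2-\lambda^2)/2}$.

\section{Products and Feynman diagrams}

\subsection{Introduction}

So far we have treated the generators. We now describe the action of an arbitrary element of $\U$, which in finite type gives the positivity used in~\cite{BHW} for half of the algebra. We then evaluate vacuum expectations as sums over diagrams. This reveals a cyclic symmetry, on which Section~\ref{sec:spectrum} depends.

\subsection{Normal ordering}

\begin{lemma}\label{lem:normal}
Let $z\in\U1_\kappa$ be the element with $z\Omega_\kappa=|x,y\rangle$. On the functions of weight $\kappa$ in any $D(\X_\lambda)$, it acts by
\[
\mathcal N(x,y)=\sum x_{(1)}(a^\dagger)\,y_{(1)}(b^\dagger)\,x_{(2)}(b)\,y_{(2)}(a).
\]
\end{lemma}
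\begin{proof}
For $x=1$ we have $z=y(e)1_\kappa$, and the claim is~\eqref{eq:coprod}. Multiply $\mathcal N(x,y)$ on the left by $f_i=a_i^\dagger+b_i$, and move $b_i$ past the creation operators using \eqref{eq:R3} and~\eqref{eq:deriv}. Coassociativity gives $(\partial_i\otimes1)r=r\partial_i$. So on weight $\kappa$, with $\mu=\kappa-|x|+|y|$, we obtain
\[
f_i\,\mathcal N(x,y)=\mathcal N(\theta_ix,y)+c_i\,v^{(\mu-\alpha_i,\alpha_i)}\,\mathcal N(x,\partial_iy).
\]
By Lemma~\ref{lem:fock} the vectors $|x,y\rangle$ satisfy the same recursion. The claim follows by induction on the degree of $x$.
\end{proof}

In finite type, let $z_\lambda(M,N)\in\U1_\lambda$ be the element that sends $\Omega_\lambda$ to the indicator function of $(M,N)$.

\begin{theorem}\label{thm:product}
In every finite type, the elements $z_\lambda(M,N)$ form an orthogonal basis of $\U$ whose structure constants are non-negative.
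\end{theorem}
\begin{proof}
They form an orthogonal basis by Theorem~\ref{thm:main}. For a word $x=\theta_{i_1}\cdots\theta_{i_k}$ and a representation $R$, let $\hat x(R)$ be the number of composition series of $R$ with factors $S_{i_1},\dots,S_{i_k}$ from top to bottom, multiplied by $q^{\sum_{s<t}\omega(\alpha_{i_s},\alpha_{i_t})/4}$. Extend this linearly in $x$.

A chain of $A$-steps is a monomorphism together with a composition series of its cokernel. The power of $q$ just introduced is the only part of the rescaling that depends on the order of the letters. Hence, up to a positive factor depending only on degrees, $x(a^\dagger)$ sums over monomorphisms $M\to M'$, each weighted by the value of $\hat x$ on its cokernel. In the same way $x(b)$ sums over epimorphisms $N'\to N$, each weighted by the value of $\hat x$ on its kernel.

Applying this to the empty configuration, we see that $x\mapsto\hat x$ is a bijection from $\ff$ to the finitely supported functions of $R$. Let $\theta_R$ correspond to the indicator function of $R$. By~\eqref{eq:norm}, the $\theta_R$ are orthogonal. The operators $\theta_R(a^\dagger)$ and $\theta_R(b)$ have non-negative matrices, and so do their adjoints $(\sigma\theta_R)(a)$ and $(\sigma\theta_R)(b^\dagger)$. In particular $\theta_R\theta_{R'}$ is a non-negative combination of basis elements. Since $r$ is adjoint to the product, $r(\theta_R)$ is a non-negative combination of the $\theta_{R'}\otimes\theta_{R''}$. It follows that $r(\sigma\theta_R)$ is a non-negative combination of the $\sigma\theta_{R'}\otimes\sigma\theta_{R''}$.

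Now $|\theta_M,\sigma\theta_N\rangle$ is a positive multiple of the indicator function of $(M,N)$. By Lemma~\ref{lem:normal}, each $z_\kappa(M,N)$ therefore acts on $D(\X_\lambda)\cong\U1_\lambda$ by a non-negative matrix. Its entries are the structure constants.
\end{proof}

\subsection{Sums over histories}\label{sec:wick}

We return to arbitrary type. Let $z$ be a word in the letters $e_i$ and $f_i$, which have weights $\alpha_i$ and $-\alpha_i$. A \emph{diagram} on $z$ is a partition of its letters into arcs, each joining some $e_i$ to an $f_i$ of the same colour. For an arc $p$ of colour $i$, let $\beta_p$ be the weight of its left end, and put $c_p=c_i$. Two arcs are disjoint, nested or crossing. Say that they \emph{interact} if they are nested, or if they cross and their weights $\beta_p$ have opposite signs. The next formula is a version of the diagram formula for Lusztig's form in~\cite{KL}.

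\begin{lemma}\label{lem:wick}
We have
\[
\ip{\Omega_\lambda}{z\Omega_\lambda}=\sum_{\text{\rm diagrams}}\ \prod_{p}c_p\,v^{-(\lambda,\beta_p)}\prod_{\{p,p'\}\ \text{\rm interacting}}v^{(\beta_p,\beta_{p'})}.
\]
\end{lemma}
\begin{proof}
Write each letter as an annihilation operator plus a creation operator. In each term, move the rightmost annihilation operator to the right until it contracts with a creation operator, and repeat. The surviving terms are indexed by diagrams, with annihilation operators at the left ends of the arcs.

When the arc $p$ is contracted, its left end passes the right ends of the arcs $p'$ that cross $p$ and begin further left. By Lemma~\ref{lem:ladder}, each contributes $1$ if the signs agree and $v^{(\beta_p,\beta_{p'})}$ otherwise. The contraction itself takes place at weight $\mu=\lambda-\sum\beta_{p'}$, summed over the arcs enclosing $p$. It contributes $c_pv^{-(\mu,\beta_p)}$.
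\end{proof}

Define a functional $\tau$ on $\U$ by
\[
\tau(z)=v^{\lambda^2}\ip{\Omega_\lambda}{z\Omega_\lambda}\qquad\text{for }z\in\U1_\lambda .
\]

\begin{proposition}\label{prop:trace}
The functional $\tau$ is a trace, and $\tau(z^*z)>0$ for $z\neq0$.
\end{proposition}
\begin{proof}
Positivity follows from Theorem~\ref{thm:main}. Take a word of total weight zero acting at weight $\lambda$, and let $\beta$ be the weight of its first letter. It suffices to show that $\tau$ is unchanged when we move this letter to the end and replace $\lambda$ by $\lambda-\beta$. We check this for each diagram.

The weight of the arc through the moving letter changes from $\beta$ to $-\beta$. Divide the other arcs into four classes: those originally inside it, those disjoint from it, those crossing it with the sign of $\beta$, and those crossing it with the other sign. Let $\eta_1,\eta_2,\eta_3,\eta_4$ be the sums of $\beta_p$ over these classes, and let $\eta$ be their total. Omitting the interactions among the other arcs, which do not change, the exponents of $v$ before and after are
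\begin{gather*}
\lambda^2-(\lambda,\beta)-(\lambda,\eta)+(\beta,\eta_1+\eta_4),\\
(\lambda-\beta)^2+(\lambda-\beta,\beta)-(\lambda-\beta,\eta)-(\beta,\eta_2+\eta_3).
\end{gather*}
These are equal.
\end{proof}

\section{Integrable representations}\label{sec:spectrum}

\subsection{Introduction}

The regular module has no highest weight vectors, so to find $V(\mu)$ we must allow functions of infinite support. Let $\hat H_\lambda$ be the space of functions on $\X_\lambda$ which involve finitely many weights, and whose part in each bidegree lies in $H_\lambda$. Our spans are finite, so $\U$ acts on $\hat H_\lambda$. The pairing~\eqref{eq:degroup} identifies each weight space of $\hat H_\lambda$ with the full dual of the same weight space of $H_\lambda$, and $z^*$ is the transpose of $z$.

An \emph{occurrence} of a module $V$ in $\hat H_\lambda$ is a $\U$-linear map $V\to\hat H_\lambda$ whose image consists of square-summable functions. We will find all occurrences of $V(\mu)$.

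\subsection{Reduction to one colour}

The operators $e_i$ and $f_i$ are unbounded, so their adjointness on functions of infinite support needs proof. Call a weight vector \emph{$i$-finite} if it generates a finite-dimensional space under $e_i$ and $f_i$.

\begin{lemma}\label{lem:rankone}
If $\phi,\phi'\in\hat H_\lambda$ are $i$-finite and square-summable, then $e_i\phi$ and $f_i\phi$ are square-summable, and $\ip{e_i\phi}{\phi'}=\ip{\phi}{f_i\phi'}$.
\end{lemma}
\begin{proof}
Apply the vacuum decomposition from the proof of Theorem~\ref{thm:main} to $H_\lambda$, using only the operators of colour $i$. Each summand has an orthonormal basis $u_{r,s}$, for $r,s\geq0$, proportional to $(a_i^\dagger)^r(b_i^\dagger)^su_{0,0}$. Let $t=v^{d_i}<1$, and let $\ell=(\kappa,\alpha_i)/d_i$, where $\kappa$ is the weight of $u_{0,0}$. With $C^2=c_i/(1-t^2)$, relation~\eqref{eq:R1} gives
\[
a_i^\dagger u_{r,s}=C\,t^{-\ell/2-s}\sqrt{1-t^{2r+2}}\;u_{r+1,s},\qquad
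b_i^\dagger u_{r,s}=C\,t^{\ell/2-r}\sqrt{1-t^{2s+2}}\;u_{r,s+1}.
\]

We first work in the completion of one summand. A vector of $\mathrm{sl}_2$-weight $h$ has the form $\phi=\sum_r\phi_ru_{r,s}$ with $s=r+(h-\ell)/2$. On such vectors the matrix entries of $e_i$ and $f_i$ are $O(t^{-r})$. The equations $e_i\phi=0$ and $f_i\phi=0$ are two-term recurrences, which give respectively
\[
|\phi_{r+1}|=t^{1\pm(\ell+h)/2}\bigl(1+O(t^{2r})\bigr)\,|\phi_r| .
\]
So a highest weight vector satisfies $\phi_r=O(t^{r(1+(\ell+h)/2)})$. Applying $f_i$ costs a factor $t^{-r}$ and lowers $h$ by $2$, so it preserves this form of bound. Likewise the bound $\phi_r=O(t^{r(1-(\ell+h)/2)})$ holds for lowest weight vectors and is preserved by $e_i$.

Finite-dimensional modules for quantum $\mathrm{sl}_2$ are semisimple. An $i$-finite vector therefore satisfies both bounds, and so $\phi_r=O(t^r)$. For two such vectors, the double sum expressing $\ip{e_i\phi}{\phi'}$ converges absolutely, and rearranging it gives $\ip{\phi}{f_i\phi'}$. Thus every finite-dimensional submodule of the completed summand is square-summable and unitary.

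Now take $\phi$ as in the statement. Its component in each summand generates a quotient of the module generated by $\phi$. Only finitely many irreducible modules appear in these quotients, so the norms of $e_i$ and $f_i$ on them have a common bound. Summing over the summands proves both claims.
\end{proof}

\subsection{Highest weight vectors}

A highest weight vector is obtained by pairing every state of the particles with the same state of the antiparticles. The formula is a form of Lusztig's quasi-$R$-matrix~\cite[Ch.~4]{Lu}. Let $\mathcal B_\nu$ be an orthonormal basis of $\ff_\nu$. Using the vacuum $\Omega_\mu$, put
\[
\Psi_\mu=\sum_{\nu\in Q^+}(-1)^{\operatorname{ht}\nu}\,v^{(\mu+2\rho,\nu)}\sum_{x\in\mathcal B_\nu}|x,x\rangle\ \in\ \hat H_\mu .
\]

\begin{lemma}\label{lem:psi}
The function $\Psi_\mu$ is the only vector of weight $\mu$ in $\hat H_\mu$ which is killed by every $e_i$ and pairs to $1$ with $\Omega_\mu$. Its squared norm is the number $Z(\mu)\in[1,\infty]$ of~\eqref{eq:Z}.
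\end{lemma}
\begin{proof}
Since $c_i\partial_i$ is adjoint to left multiplication by $\theta_i$, we have
\[
\sum_{x\in\mathcal B_\nu}c_i\,\partial_ix\otimes x=\sum_{x\in\mathcal B_{\nu-\alpha_i}}x\otimes\theta_ix .
\]
Also $(\mu+2\rho,\alpha_i)=(\mu+\alpha_i,\alpha_i)$. So Lemma~\ref{lem:fock} gives $a_i\Psi_\mu=-b_i^\dagger\Psi_\mu$. A vector killed by every $e_i$ pairs to zero with $x(f)y(e)\Omega_\mu$ whenever $|x|=|y|\ne0$, which proves uniqueness. By~\eqref{eq:norm}, the squared norm is $\sum_\nu v^{2(\mu+\rho,\nu)}\dim\ff_\nu$. This is $Z(\mu)$ by~\eqref{eq:chf}.
\end{proof}

\subsection{The discrete series}

Let $\mathcal H$ be the completion of $\U$ for the inner product $\ip z{z'}_\tau=\tau(z^*z')$. It is the orthogonal sum of the closures of the $H_\lambda$, with inner products multiplied by $v^{\lambda^2}$. By Proposition~\ref{prop:trace}, the map $*$ extends to an isometry of $\mathcal H$.

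For weight vectors $u,u'\in V(\mu)$, with $u$ of weight $\lambda$, define the \emph{matrix coefficient} $\Phi_{u',u}\in\hat H_\lambda$ by
\[
v^{\lambda^2}\ip{\Phi_{u',u}}{z\Omega_\lambda}=\ip{u'}{zu}\qquad(z\in\U1_\lambda).
\]
It is square-summable exactly when the functional $z\mapsto\ip{u'}{zu}$ is bounded, and it then represents that functional in $\mathcal H$.

\begin{theorem}\label{thm:discrete}
Let $\mu$ be dominant. If $Z(\mu)=\infty$, then $V(\mu)$ has no nonzero occurrence in any $\hat H_\lambda$. If $Z(\mu)<\infty$, then its occurrences in $\hat H_\lambda$ are exactly the maps $u'\mapsto\Phi_{u',u}$ with $u\in V(\mu)_\lambda$, and
\begin{equation}\label{eq:schur}
\ip{\Phi_{u',u}}{\Phi_{w',w}}_\tau=\frac{\ip{u'}{w'}\,\ip uw}{d(\mu)},\qquad d(\mu)=\frac{v^{\mu^2}}{Z(\mu)} .
\end{equation}
Square-summable matrix coefficients of different modules $V(\mu)$ are orthogonal.
\end{theorem}
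\begin{proof}
The map $u'\mapsto\Phi_{u',u}$ is $\U$-linear by contravariance. Conversely, a $\U$-linear map $j:V(\mu)\to\hat H_\lambda$ is determined by the functional $u'\mapsto\ip{ju'}{\Omega_\lambda}$ on the finite-dimensional space $V(\mu)_\lambda$. So it has this form for a unique $u$.

Since $V(\mu)$ is integrable, every $\Phi_{u',u}$ is $i$-finite for every $i$. By Lemma~\ref{lem:rankone}, for fixed $u$ the vectors $u'$ with $\Phi_{u',u}$ square-summable span a submodule, which is zero or all of $V(\mu)$. Since $\ip{u'}{zu}=\ip{u}{z^*u'}$ and $*$ is an isometry, $\Phi_{u',u}$ is square-summable if and only if $\Phi_{u,u'}$ is, and $*$ then exchanges them. Hence either all matrix coefficients of $V(\mu)$ are square-summable, or no nonzero one is. Lemma~\ref{lem:psi} gives $\Phi_{u_\mu,u_\mu}=v^{-\mu^2}\Psi_\mu$, so the first case holds exactly when $Z(\mu)<\infty$.

In that case the left side of~\eqref{eq:schur} is contravariant in $(u',w')$ by Lemma~\ref{lem:rankone}. Applying $*$ shows that it is also contravariant in $(u,w)$. It is therefore a multiple of $\ip{u'}{w'}\ip uw$. Setting all four vectors equal to $u_\mu$ gives the constant $v^{-\mu^2}Z(\mu)$. The last assertion holds because non-isomorphic irreducible highest weight modules have no nonzero contravariant pairing.
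\end{proof}

In particular, \eqref{eq:schur} shows that the contravariant form on such a module is positive definite.

\begin{example}
In finite and affine type the number of roots of a given height is bounded, counting multiplicity, so $Z(\mu)$ is always finite. In any type, counting words gives $Z(\mu)\le\sum_k(|I|/q)^k$. So every $V(\mu)$ occurs as soon as $q>|I|$.

The condition can fail. Take three colours, with $d_i=1$ and all off-diagonal Cartan entries equal to $-2$. The classical algebra $U(\mathfrak n)$ has three generators and six relations of degree four. By the Golod--Shafarevich inequality, its Hilbert series $h(x)$ satisfies $h(x)(1-3x+6x^4)\ge1$ at each $x>0$ where it converges. The second factor is negative at $x=1/2$. So $Z(0)=h(1/2)=\infty$ for $q=2$.
\end{example}

\subsection{A Peter--Weyl theorem}

In finite type, the numerical identity in the next proof is Kostant's expansion of a Gaussian in characters~\cite{Ko}.

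\begin{theorem}\label{thm:PW}
Suppose that the Cartan matrix is indecomposable. The occurrences of the modules $V(\mu)$ span a dense subspace of the closure of $H_\lambda$ if and only if the type is finite, or the type is affine and $\lambda$ has positive level. In these cases
\[
\tau(z)=\sum_{\mu\ \text{\rm dominant}}d(\mu)\,\tr\bigl(z\mid V(\mu)_\lambda\bigr)\qquad\text{for all }z\in1_\lambda\U1_\lambda .
\]
\end{theorem}
\begin{proof}
Suppose first that we are in one of the two cases, so that every $Z(\mu)$ is finite. Let $\Pi$ be the projection of $\mathcal H$ onto the orthogonal complement of all the matrix coefficients. For $z,z'\in\U1_\lambda$, the relations~\eqref{eq:schur} give
\begin{equation}\label{eq:bessel}
\ip{\Pi z}{\Pi z'}_\tau=\tau(z^*z')-\sum_\mu d(\mu)\,\tr\bigl(z^*z'\mid V(\mu)_\lambda\bigr).
\end{equation}
The right side depends only on $z^*z'$, so it equals $\ip{\Pi1_\lambda}{\Pi(z^*z')}_\tau$. Both density and the trace formula therefore follow from $\Pi1_\lambda=0$, which is the identity
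\begin{equation}\label{eq:mass}
\sum_\mu d(\mu)\dim V(\mu)_\lambda=v^{\lambda^2}.
\end{equation}

Since $(\mu+\rho-w\rho)^2=\mu^2+2(\mu+\rho,\rho-w\rho)$, the denominator identity gives
\[
d(\mu)=\sum_{w\in W}\sgn(w)\,v^{(\mu+\rho-w\rho)^2}.
\]
The sum of the absolute values of these terms is at most $v^{\mu^2}\sum_{\nu\in Q^+}v^{2(\rho,\nu)}$, and $v^{\mu^2}\le Z(0)\,d(\mu)$. The left side of~\eqref{eq:mass} is finite by~\eqref{eq:bessel}. So substituting this expression for $d(\mu)$ produces an absolutely convergent double sum.

Every weight $\mu+\rho-w\rho$ that appears is conjugate to a unique dominant weight $\kappa$. In affine type this is because it has the same positive level as $\lambda$~\cite[Prop.~5.8]{Kac}. Let $n_{\kappa\mu}$ be the sum of $\sgn(w)$ over those $w$ with $\mu+\rho-w\rho\in W\kappa$. This is the coefficient of $e^{\mu+\rho}$ in the anti-invariant series $\bigl(\sum_{\nu\in W\kappa}e^\nu\bigr)\bigl(\sum_w\sgn(w)e^{w\rho}\bigr)$. So the Weyl--Kac formula gives
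\[
\sum_{\nu\in W\kappa}e^\nu=\sum_\mu n_{\kappa\mu}\operatorname{ch}V(\mu).
\]
Hence $\sum_\mu n_{\kappa\mu}\dim V(\mu)_\lambda$ is $1$ if $\lambda\in W\kappa$ and $0$ otherwise. Multiplying by $v^{\kappa^2}$ and summing over $\kappa$ proves~\eqref{eq:mass}.

For the converse, $H_\lambda\cong\ff\otimes\ff$ has nonzero vectors of every weight in $\lambda+Q$, while every weight of a module $V(\mu)$ is conjugate to a dominant one. So it suffices to find a weight in $\lambda+Q$ which is not conjugate to a dominant one. In indefinite type there is $\nu\in Q^+$ with $(\nu,\alpha_i)<0$ for all $i$~\cite[Thm.~4.3]{Kac}. For large $k$, the weight $\lambda+k\nu$ pairs negatively with all of the infinitely many positive real roots, so it has this property~\cite[Prop.~3.12]{Kac}. In affine type, no dominant weight has negative level. At level zero the dominant weights are fixed by $W$, and at least one of $\lambda$ and $\lambda+\alpha_i$ is not.
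\end{proof}

In the remaining cases the Hilbert space has a nonzero part orthogonal to every $V(\mu)$, which we have not decomposed.

\end{document}
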